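\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Wl}{W^{\mathrm{list}}}

\begin{document}

\title{Via Job Prices:\\ The Exact Performance Guarantee of WSEPT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact performance guarantee of the WSEPT rule for minimizing the expected total weighted completion time on identical parallel machines, for every bound $\Delta$ on the squared coefficients of variation. For $\Delta\ge1$, it is an explicit function with infinitely many algebraic pieces that grows like $\frac12\sqrt\Delta$. For every $\Delta>1$, it is smaller than the recent bound of von Aspern, Schulz, and Vairo, which grows like $\sqrt{\Delta/2}$. For $\Delta\le1$, we show that the bound of J\"ager and Skutella is tight. The upper bound comes from an explicit dual solution of the configuration LP, and the lower bounds use Bernoulli jobs. We also settle two related open questions. For exponentially distributed processing times, the exact guarantee is $1/(1-e^{-2z})\approx1.2442$, where $2\sinh z=1+z$. For every fixed number $m\ge2$ of machines, the guarantee is of order $\Delta^{(m-1)/(2m)}$, so it is unbounded already on two machines.
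\end{abstract}

\section{Introduction}

A central problem of stochastic scheduling is to process jobs $N=\{1,\dots,n\}$ without preemption on $m$ identical machines so that $\E[\sum_j w_jC_j]$ is as small as possible. Here, $w_j>0$ is the weight of job~$j$ and $C_j$ is its completion time. The processing times are independent random variables $P_j\ge0$ with means $\mu_j>0$ and $\mathrm{Var}[P_j]\le\Delta\mu_j^2$. A solution is a non-anticipatory policy: it may use the distributions and everything observed so far, but it learns $P_j$ only by running job~$j$.

A \emph{list policy} fixes an order of the jobs and starts the next one whenever a machine is free. WSEPT is the list policy that orders the jobs by non-increasing $w_j/\mu_j$, with ties broken arbitrarily. Let $\rho_m(\Delta)$ be the supremum, over all instances with $m$ machines, of the ratio between the expected cost of WSEPT and that of an optimal policy. We call $\rho(\Delta)=\sup_m\rho_m(\Delta)$ the exact performance guarantee of WSEPT.

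\smallskip
\noindent\textbf{Upper bounds for WSEPT:}
On one machine, WSEPT is optimal \cite{Rothkopf}. For deterministic jobs, it is known as WSPT, and Kawaguchi and Kyan \cite{KK} proved $\rho(0)=\frac12(1+\sqrt2)$; see also \cite{Schwiegelshohn}. M\"ohring, Schulz, and Uetz \cite{MSU} obtained $\rho(\Delta)\le1+\frac12(1+\Delta)$. J\"ager and Skutella \cite{JS} showed that
\begin{equation}\label{eq:JS}
\rho(\Delta)\le1+\frac{1+\Delta}{2+\sqrt{8(1+\Delta)}}\qquad\text{for }0\le\Delta\le1,
\end{equation}
and $\rho(\Delta)\le1+\frac16(1+\Delta)$ for $\Delta\ge1$. The first sublinear bound is due to von Aspern, Schulz, and Vairo \cite{ASV}. Using a water-filling LP relaxation, they recovered \eqref{eq:JS} and proved
\begin{equation}\label{eq:ASV}
\rho(\Delta)\le1+\frac{1+\Delta}{3+\sqrt{7+2\Delta}}\qquad\text{for }\Delta\ge1 .
\end{equation}

\smallskip
\noindent\textbf{Lower bounds for WSEPT:}
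Cheung, Fischer, Matuschke, and Megow \cite{CFMM} and Im, Moseley, and Pruhs \cite{IMP} used two-point distributions to show that $\rho$ is unbounded. The former obtained $\rho(\Delta)=\Omega(\sqrt\Delta)$, so \eqref{eq:ASV} has the right order of growth. To our knowledge, $\rho(\Delta)$ was not known for any $\Delta>0$, and neither was its leading constant. Two further questions are listed as open in \cite{ASV}. One is the guarantee for exponential processing times, which lies between $1.243$, by Jagtenberg, Schwiegelshohn, and Uetz \cite{JSU}, and $4/3$, by \eqref{eq:JS}. The other, from \cite{JS}, is whether $\rho_m(\Delta)$ is bounded in $\Delta$ for fixed~$m$.

\smallskip
\noindent\textbf{New results:}
We answer all three questions.

First, we determine $\rho(\Delta)$ for all $\Delta\ge0$ (Theorem~\ref{thm:main}). Inequality \eqref{eq:JS} holds with equality, and
$$
\rho(\Delta)=1+\max_{k=2,3,\dots}\ \frac{1+\Delta}{1+\frac1k+\sqrt{4\big(1+\Delta+k+\frac1k\big)+\big(1+\frac1k\big)^2}}\qquad\text{for }\Delta\ge1 .
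$$
This is smaller than \eqref{eq:ASV} for every $\Delta>1$, asymptotically by a factor of $\sqrt2$.

Second, the exact guarantee for exponential processing times is $1.2442\ldots$ (Theorem~\ref{thm:exp}).

Third, $\rho_m(\Delta)$ is of order $\Delta^{(m-1)/(2m)}$ for every fixed $m\ge2$ (Theorem~\ref{thm:fixed}).

As in \cite{JS,ASV}, we pass from policies to single realizations. From \cite{ASV}, we also take the plan of proving a deterministic inequality with an additive term in the squared job lengths, one machine at a time. Ayalon and Cohen \cite{AC} use a related certificate for WSPT under adversarial prediction errors. The main new ingredient is a price function for jobs that accounts for the indivisibility of short jobs as well as long ones.

Section~\ref{sec:prices} introduces the prices, and Section~\ref{sec:list} applies them to list schedules. In Section~\ref{sec:main}, we determine $\rho(\Delta)$. Section~\ref{sec:further} treats exponential processing times and a fixed number of machines.

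\section{A New Lower Bound from Job Prices}\label{sec:prices}

In this section and the next, the processing times are fixed numbers $p_j\ge0$. For a job set $K$ and a function~$\varphi$, we write $p(K)=\sum_{j\in K}p_j$, $p^2(K)=\sum_{j\in K}p_j^2$, and $\varphi(K)=\sum_{j\in K}\varphi(p_j)$. We also use $(y)_+=\max\{y,0\}$ and
$$
e(K)=\sum_{j,l\in K,\ j<l}p_jp_l=\tfrac12\big(p(K)^2-p^2(K)\big).
$$
Suppose that a job set $S$ is partitioned among the machines into $K_1,\dots,K_m$, with loads $L_i=p(K_i)$. The \emph{waiting cost} of this assignment is
\begin{equation}\label{eq:W}
W=\sum_{i=1}^m e(K_i)=\frac12\sum_{i=1}^mL_i^2-\frac12p^2(S).
\end{equation}
In any schedule with this assignment, the start times $S_j$ satisfy $\sum_{j\in S}p_jS_j\ge W$, with equality if there is no idle time. Let $W^*(S)$ be the least waiting cost of an assignment of $S$, and let $\Wl(S)$ be the waiting cost of a given list schedule.

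The relaxation of \cite{ASV} bounds $W^*$ by allowing all but the $m$ longest jobs to be split. This can lose a factor close to~$2$. For $m$ unit jobs and one job of length $m$, it gives $m/(2(m-1))$, whereas $W^*=1$. We instead give each job a price that depends on its length, and bound the total price of the jobs on any one machine.

Fix $0<b\le\frac16$, and set
\begin{equation}\label{eq:constants}
A=b+\frac12,\qquad X=\frac1{4b},\qquad \kappa=\min_{k=1,2,\dots}\Big(kb+\frac Ak\Big),\qquad a=X+\frac12-\kappa,
\end{equation}
$$
u=\sqrt{2b/a},\qquad v=\sqrt{2(b+A-\kappa)/a}.
$$
Note that $X\ge\frac32$ and $4b\le A\le\frac23$. In particular, $k=2$ gives a smaller value than $k=1$ in the definition of~$\kappa$.

\begin{lemma}\label{lem:constants}
We have $a\ge\frac43\ge2A$, $\ a+4b\ge2$, $\ au\ge A$, and $0<u\le v\le\frac12$.
\end{lemma}

\begin{proof}
Taking $k=2$ gives $\kappa\le2b+A/2\le A$. Hence $a\ge X+\frac14-\frac52b\ge\frac43$ and $0<u\le v$. The function $X+\frac32b$ decreases in $b\in(0,\frac16]$, so
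\begin{equation}\label{eq:74}
X+\tfrac32b\ge\tfrac74 ,
\end{equation}
and therefore $a+4b\ge2$. Moreover,
$$
(au)^2-A^2=2ab-A^2\ge\tfrac14-\tfrac12b-6b^2=\tfrac14(1-6b)(1+4b)\ge0 .
$$
Finally, $v\le\frac12$ is equivalent to $7\kappa+X-16b-\frac72\ge0$. If $b\le\frac18$, we use $\kappa\ge2\sqrt{Ab}\ge4b$, which bounds the left-hand side from below by $(1-6b)(1-8b)/(4b)\ge0$. If $b\ge\frac18$, then $2b+A/2\le3b+A/3$. By convexity in $k$, we then have $\kappa=2b+A/2$, and the claim is \eqref{eq:74}.
\end{proof}

For $0\le t\le1$, let
$$
H(t)=b-\frac a2(u-t)_+^2-\frac a2(t-1+v)_+^2 .
$$
This function is continuously differentiable and equals $b$ on $[u,1-v]$. By the choice of $u$ and $v$, we have $H(0)=0$ and $H(1)=\kappa-A$. The \emph{price} of a job of length $t$ is
$$
\phi(t)=\begin{cases}at+bt^2+H(t)&\text{if }0\le t\le1,\\ \max\{t,X\}&\text{if }t\ge1.\end{cases}
$$
Both expressions give $\phi(1)=X$.

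\begin{theorem}\label{thm:dual}
Every job set $K$ satisfies $\phi(K)-X\le a\,e(K)+b\,p^2(K)$. Consequently, for every job set $S$,
$$
\phi(S)-mX\le a\,W^*(S)+b\,p^2(S).
$$
\end{theorem}

\begin{proof}
Let $\psi(t)=(\phi(t)-bt^2)/a$ and $c=X/a$. We have to show that
\begin{equation}\label{eq:dual}
\psi(K)-c\le e(K).
\end{equation}
On $[0,1]$,
$$
\psi(t)=t+\tfrac12u^2-\tfrac12(u-t)_+^2-\tfrac12(t-1+v)_+^2 .
$$
On this interval, $\psi$ is increasing and concave, with $\psi(0)=0$ and $\psi'(0)=1+u\le X$. Since $u\le1-v$, the function $\psi(t)+t^2/2$ is convex there. Also, $\psi(1)\le1$ because $u\le v$, and $c=\psi(1)+u^2/2$. Together with $t-bt^2\le X$ and $c\le X$, this shows that $\psi(t)\le c$ and $\psi(t)\le Xt$ for all $t\ge0$.

If some job $j\in K$ has $p_j\ge X$, then
$$
\psi(K)-c\le\psi(K\setminus\{j\})\le X\,p(K\setminus\{j\})\le e(K).
$$

Otherwise, shorten every job that is longer than $1$ to length~$1$. This does not increase $e(K)$, and it does not decrease $\psi(K)$, because $\psi$ decreases on $[1,X]$. Now \eqref{eq:dual} reads
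$$
\sum_{j\in K}\Big(\psi(p_j)+\frac{p_j^2}2\Big)-c\le\frac{p(K)^2}2 .
$$
If two lengths lie in $(0,1)$, convexity lets us shift length from one to the other, without decreasing the left-hand side, until one of them is $0$ or~$1$. So we may assume that $K$ consists of $r$ unit jobs and one job of length $t\in[0,1]$. For $r=0$, the claim is $\psi(t)\le c$. For $r\ge1$, we use $\psi(t)\le t+u^2/2$ and get
$$
r\psi(1)+\psi(t)-c\le(r-1)\psi(1)+t\le\binom r2+rt=e(K).
$$
The second statement follows by summing over the machines of an optimal assignment.
\end{proof}

Inequality \eqref{eq:dual} says that $(\psi,c)$ is feasible for the dual of the configuration LP (see \cite{SW}) in which the set $K$ costs $e(K)$.

\section{Bounding the Waiting Cost of List Schedules}\label{sec:list}

We now show that the prices pay for every list schedule.

\begin{theorem}\label{thm:list}
Let $0<b\le\frac16$, and let $a$ be given by \eqref{eq:constants}. Every list schedule of every job set $S$ satisfies
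$$
\Wl(S)\le a\,W^*(S)+b\,p^2(S).
$$
\end{theorem}

For $b=\frac16$, we have $a=\frac43$, and this is the bound of Avidor, Azar, and Sgall \cite{AAS} on the sum of squared loads. The proof uses two lemmas about a single machine.

\begin{lemma}\label{lem:partition}
If $p(K)=1$, then $\phi(K)\ge X+e(K)$.
\end{lemma}

\begin{proof}
Let $G(t)=At^2+H(t)$, so that $\phi(t)=at-t^2/2+G(t)$ on $[0,1]$. Since $X+e(K)=a+\kappa-p^2(K)/2$, the claim is equivalent to $G(K)\ge\kappa$.

We have $G(0)=0$, $G(1)=\kappa$, and $G(t)=b+At^2$ on $I=[u,1-v]$. On each of $[0,u]$ and $[1-v,1]$, the function $G$ is a polynomial of degree at most two, and it is concave because $a\ge2A$. If two lengths lie in $(0,u)\cup(1-v,1)$, we can therefore shift length between them, without increasing $G(K)$, until one of them reaches $0$, $u$, $1-v$, or~$1$. Repeat this as long as possible. If some length equals $1$, we are done. Otherwise, apart from zeros, there are $r\ge1$ lengths in $I$ and one further length $t\in[0,u)\cup(1-v,1)$. By the Cauchy--Schwarz inequality,
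$$
G(K)\ge F(t):=rb+\frac{A(1-t)^2}r+G(t).
$$
The definition of $\kappa$ gives $F(0)\ge\kappa$, and $F(1)\ge G(1)=\kappa$. For $y\in I$, the Cauchy--Schwarz inequality gives $F(y)\ge(r+1)b+A/(r+1)\ge\kappa$. So $F\ge\kappa$ at the endpoints of $[0,u]$ and of $[1-v,1]$.

A polynomial of degree at most two whose derivative is nonnegative at the left endpoint of an interval is concave or non-decreasing on that interval. It therefore attains its minimum at an endpoint. If $0<t<u$, then $r\ge2$, because $t+(1-v)<1$. In this case, $F'(0)=au-2A/r\ge au-A\ge0$. If $t>1-v$, we use $F'(1-v)=2A(1-v)-2Av/r\ge0$, which holds because $v\le\frac12$. In all cases, $F(t)\ge\kappa$.
\end{proof}

\begin{lemma}\label{lem:machine}
If some job $l\in K$ satisfies $p(K)-p_l\le1\le p(K)$, then $\phi(K)\ge X+e(K)$.
\end{lemma}

\begin{proof}
Let $K'=K\setminus\{l\}$ and $s=p(K')\le1$, so that $e(K)=e(K')+sp_l$.

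Suppose first that $p_l\le1$. We have $\phi'\ge a>1$ on $[0,1-v]$. On $[1-v,1]$, the derivative is affine, and its value at $1$ is $a(1-v)+2b\ge a/2+2b\ge1$. So $\phi'\ge1$ on $[0,1]$. Shortening job $l$ by $\delta=p(K)-1$ thus lowers $\phi(K)$ by at least $\delta$, and it lowers $e(K)$ by $s\delta\le\delta$. The claim follows from Lemma~\ref{lem:partition}.

Now let $p_l>1$. The quotient $\phi(t)/t$ equals $a+au-(a/2-b)t$ on $(0,u]$, and it equals
$$
a+b\Big(t+\frac1t\Big)-\frac{a\,(t-1+v)_+^2}{2t}
$$
on $[u,1]$. Hence it is non-increasing on $(0,1]$. If $s>0$, we apply Lemma~\ref{lem:partition} to the lengths $p_j/s$, $j\in K'$, and obtain
$$
\phi(K')\ge s\sum_{j\in K'}\phi(p_j/s)\ge s\Big(X+\frac{e(K')}{s^2}\Big)\ge sX+e(K').
$$
The inequality $\phi(K')\ge sX+e(K')$ also holds for $s=0$. Adding $\phi(p_l)=\max\{p_l,X\}\ge sp_l+(1-s)X$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
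Let $\eta$ be the least machine load in the list schedule. No job starts after time~$\eta$. If $\eta=0$, then $\Wl(S)=0$. Otherwise, we scale the processing times so that $\eta=1$. Lemma~\ref{lem:machine} then applies to every machine, with $l$ its last job. Summing over the machines gives $\Wl(S)\le\phi(S)-mX$, and Theorem~\ref{thm:dual} finishes the proof.
\end{proof}

\section{The Exact Performance Guarantee of WSEPT}\label{sec:main}

From now on, we write $D=1+\Delta$. For $k\ge2$, let
$$
d_k=1+\frac1k+\sqrt{4\Big(D+k+\frac1k\Big)+\Big(1+\frac1k\Big)^2}.
$$

\begin{theorem}\label{thm:main}
For every $\Delta\ge0$,
$$
\rho(\Delta)=1+\frac{1+\Delta}d,\qquad\text{where}\quad
d=\begin{cases}2+\sqrt{8(1+\Delta)}&\text{if }\Delta\le1,\\[1mm] \min\{d_2,d_3,\dots\}&\text{if }\Delta\ge1.\end{cases}
$$
In particular, $\rho(\Delta)=\frac12\sqrt\Delta+\frac34+O(\Delta^{-1/4})$ as $\Delta\to\infty$.
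\end{theorem}

The upper bound for $\Delta\le1$ is \eqref{eq:JS}. For the rest, we need to move between deterministic and stochastic instances in both directions.

\subsection{From Realizations to Policies}

For a policy $\Pi$ and $S\subseteq N$, let $\mu^2(S)=\sum_{j\in S}\mu_j^2$ and
$$
Z^\Pi(S)=\sum_{j\in S}\mu_j\E[C_j^\Pi],\qquad Z^*(S)=\E[W^*(S)]+\mu^2(S).
$$
Waiting costs now refer to the realized processing times. The next lemma is the reduction used in \cite{JS,ASV}, stated in our notation.

\begin{lemma}\label{lem:prefix}
If $\Pi$ is a list policy and $S$ is a prefix of its list, then $Z^\Pi(S)=\E[\Wl(S)]+\mu^2(S)$. If $Z^{\rm WSEPT}(S)\le\lambda Z^*(S)$ for every prefix $S$ of the WSEPT order, then WSEPT is within a factor $\lambda$ of every non-anticipatory policy.
\end{lemma}

\begin{proof}
Under a non-anticipatory policy, $S_j$ and $P_j$ are independent. Thus $Z^\Pi(S)=\E[\sum_{j\in S}P_jS_j]+\mu^2(S)$. This proves the first claim, and it shows that $Z^\Pi(S)\ge Z^*(S)$ for all $\Pi$ and $S$. Number the jobs in WSEPT order, and put $w_{n+1}/\mu_{n+1}=0$. The expected cost of $\Pi$ is
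$$
\sum_{k=1}^n\Big(\frac{w_k}{\mu_k}-\frac{w_{k+1}}{\mu_{k+1}}\Big)Z^\Pi(\{1,\dots,k\}).
$$
The coefficients are nonnegative, so the second claim follows.
\end{proof}

\subsection{From List Schedules to Bernoulli Instances}

All our lower-bound instances have $w_j=\mu_j$, so every order is a WSEPT order, and the cost of $\Pi$ is $Z^\Pi(N)$. The ties are not essential, since an arbitrarily small change of the weights makes any given order the only WSEPT order. Realizations of length zero are not essential either. Adding a small constant to each $P_j$ preserves the variance bound, and the cost of a list policy is continuous in this constant.

\begin{lemma}\label{lem:bernoulli}
Let $W$ and $W'$ be the waiting costs of two list schedules of the same deterministic instance, with jobs $J$ of positive lengths. Then
$$
\rho(\Delta)\ge\frac{W+p^2(J)/D}{W'+p^2(J)/D}.
$$
\end{lemma}

\begin{proof}
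Let $m$ be the number of machines and $q=1/D$. For a large integer $h$, let $r=\lceil qh\rceil$. We take $rm$ machines and replace each job $j\in J$ by a block of $h$ independent jobs. Each of them has weight $qp_j$, and its length is $p_j$ with probability $q$ and $0$ otherwise. Its squared coefficient of variation is $(1-q)/q=\Delta$.

Run the blocks in the order of the first list, and let $B_j$ be the number of positive outcomes in block~$j$. If $B_j=r$ for all $j$, then induction over the blocks shows that the machine loads are those of the deterministic list schedule, each repeated $r$ times.

Next, observe that increasing one length in a list by $\delta$ moves the sorted load vector by exactly $\delta$ in the $\ell_1$-norm. Indeed, adding a job to the smallest entry and sorting preserves the coordinatewise order of sorted vectors. So no entry of the final vector decreases, and the sum of the entries increases by~$\delta$.

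For any realization, the sorted load vector is therefore within $\ell_1$-distance $\sum_jp_j|B_j-r|$ of the one for $B_j\equiv r$. As $h\to\infty$, this distance has expectation $O(\sqrt h)$. All loads are at most $hp(J)/(rm)+\max_jp_j=O(1)$. By \eqref{eq:W}, the expected waiting cost is $rW+O(\sqrt h)$. The squared means sum to $hq^2p^2(J)$, so Lemma~\ref{lem:prefix} shows that the expected cost is
$$
r\big(W+q\,p^2(J)\big)+O(\sqrt h).
$$
The same holds for the second list, with $W'$ in place of $W$. The first policy is a WSEPT policy, and the second is non-anticipatory. Letting $h\to\infty$ proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1cm,y=0.75cm,
 unit/.style={draw,fill=black!25},short/.style={draw,fill=blue!15},big/.style={draw,fill=black!8}]
\begin{scope}
 \foreach \i in {0,1,2}{\draw[unit] (\i,0) rectangle ++(0.8,1); \node at (\i+0.4,0.5) {$1$};}
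 \foreach \i in {0,1,2}{\draw[short] (3,\i/3) rectangle ++(0.8,1/3);}
 \draw[big] (3,1) rectangle ++(0.8,3); \node at (3.4,2.5) {$x$};
 \draw (-0.2,0)--(4,0);
 \node[below,font=\small] at (1.9,-0.1) {(a) Long job last};
\end{scope}
\begin{scope}[xshift=6cm]
 \foreach \i in {0,1,2}{\draw[unit] (\i,0) rectangle ++(0.8,1); \node at (\i+0.4,0.5) {$1$};
   \draw[short] (\i,1) rectangle ++(0.8,1/3);}
 \draw[big] (3,0) rectangle ++(0.8,3); \node at (3.4,1.5) {$x$};
 \draw (-0.2,0)--(4,0);
 \node[below,font=\small] at (1.9,-0.1) {(b) Long job first};
\end{scope}
\end{tikzpicture}
\caption{The deterministic instance behind the lower bound for $\Delta\ge1$, with $k=3$. Each column is a machine, and the short jobs have length $1/k$. The waiting costs are $x+\frac{k-1}{2k}$ in (a) and $1$ in (b).}
\label{fig:instance}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound for $\Delta\ge1$.} Let
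$$
f_k(y)=\frac{y^2}4-\Big(1+\frac1k\Big)\frac y2-k-\frac1k .
$$
For $y>0$, we have $f_k(y)\le D$ if and only if $y\le d_k$, with equality only at $y=d_k$. For $y=3+\sqrt{7+2\Delta}\ge6$, we have $D=y^2/2-3y+2$, and hence
$$
D-f_k(y)=\frac{(y-6)(y-4)}4+\frac{y-6}{2k}+\frac{(k-2)^2}k\ge0 .
$$
So $d\ge3+\sqrt{7+2\Delta}\ge6$. The first inequality is strict for $\Delta>1$, which gives the improvement over \eqref{eq:ASV}.

We apply Theorem~\ref{thm:list} with $b=1/d\le\frac16$. By \eqref{eq:constants} and the definition of $d$,
$$
a=1+\max_{k\ge2}\frac{f_k(d)}d=1+\frac Dd=1+Db .
$$
Since $\E[P_j^2]\le D\mu_j^2$, every prefix $S$ of the WSEPT order satisfies
$$
Z^{\rm WSEPT}(S)=\E[\Wl(S)]+\mu^2(S)\le a\,\E[W^*(S)]+(1+Db)\mu^2(S)=a\,Z^*(S).
$$
By Lemma~\ref{lem:prefix}, $\rho(\Delta)\le1+D/d$.

\smallskip\noindent
\emph{Lower bound for $\Delta\ge1$.} Choose $k$ with $d=d_k$, and let $x=d/2\ge3$. On $k+1$ machines, list $k$ jobs of length $1$, then $k$ jobs of length $1/k$, and then one job of length~$x$ (see Figure~\ref{fig:instance}). This gives $W=x+(k-1)/(2k)$. Moving the long job to the front gives $W'=1$. By Lemma~\ref{lem:bernoulli} and $f_k(d)=D$,
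$$
\rho(\Delta)-1\ge\frac{D\big(x-\frac{k+1}{2k}\big)}{D+k+\frac1k+x^2}
=\frac{D\,(d-1-\frac1k)/2}{d\,(d-1-\frac1k)/2}=\frac Dd .
$$

\smallskip\noindent
\emph{Lower bound for $\Delta\le1$.} We use instances of the type introduced in \cite{KK}. Let $x=d/2=1+\sqrt{2D}$, $\beta=(x-1)/(2x)$, and $m'=m-\lfloor\beta m\rfloor$. On $m$ machines, list $mm'$ short jobs of length $1/m'$, followed by $\lfloor\beta m\rfloor$ long jobs of length~$x$. All long jobs start at time~$1$. The second list has the long jobs first. The short jobs then fill the other $m'$ machines to the level $m/m'<2<x$. As $m\to\infty$,
$$
\frac Wm\to\frac12+\beta x=\frac x2,\qquad \frac{W'}m\to\frac1{2(1-\beta)}=\frac x{x+1},\qquad \frac{p^2(J)}m\to\frac{x(x-1)}2 .
$$
By Lemma~\ref{lem:bernoulli} and $2D=(x-1)^2$,
$$
\rho(\Delta)-1\ge\frac{D(x-1)}{2D+x^2-1}=\frac D{2x}=\frac Dd .
$$
This matches \eqref{eq:JS}.

\smallskip\noindent
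\emph{Asymptotics.} We have $d_k\ge1+2\sqrt D$ for all $k$, and $d_k=1+2\sqrt D+O(D^{-1/4})$ for $k=\lceil D^{1/4}\rceil$. The stated expansion follows.
\end{proof}

For $\Delta\ge1$, an index $k$ attains the minimum in Theorem~\ref{thm:main} exactly when it attains the minimum in \eqref{eq:constants}, that is, when $k(k-1)\le1+d/2\le k(k+1)$. So every $k\ge2$ is needed. The choice $k=2$ is optimal up to $\Delta=14$, and $k=3$ from there up to $\Delta=102$. In particular,
$$
\rho(\Delta)=1+\frac{2(1+\Delta)}{3+\sqrt{65+16\Delta}}\qquad\text{for }1\le\Delta\le14 .
$$

\section{Further Results}\label{sec:further}

\subsection{Exponential Processing Times}

Let $z\approx0.8141$ be the unique positive solution of $2\sinh z=1+z$, and let
$$
\rho_{\exp}=\frac1{1-e^{-2z}}\approx1.2442 .
$$

\begin{theorem}\label{thm:exp}
For exponentially distributed processing times, WSEPT is within a factor $\rho_{\exp}$ of every non-anticipatory policy, on any number of machines. No smaller factor has this property.
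\end{theorem}

The upper bound combines the water-filling inequality of \cite{ASV} with memorylessness. The lower bound uses the exponential version of the Kawaguchi--Kyan instance, as in \cite{JSU}.

\begin{proof}
Put $\gamma=1+e^{-z}$. Then
\begin{equation}\label{eq:z}
\gamma(2-\gamma)=\gamma(1-e^{-z})=(1+z)e^{-z}=1/\rho_{\exp}.
\end{equation}
Since $\E[P_j^2]=2\mu_j^2$, identity \eqref{eq:W} and Lemma~\ref{lem:prefix} give, for a prefix $S$ of the list of a list policy $\Pi$,
$$
Z^\Pi(S)=\frac12\E\Big[\sum_{i=1}^mL_i^2\Big],\qquad Z^*(S)=\frac12\E\Big[\sum_{i=1}^m(L_i^*)^2\Big].
$$
Here, $L_i$ and $L_i^*$ are the loads in the list schedule of $S$ and in an optimal assignment of the realized jobs of~$S$.

\smallskip\noindent
\emph{Upper bound.} Let $S$ be a prefix of the WSEPT order. If $|S|\le m$, then $Z^{\rm WSEPT}(S)=\mu^2(S)\le Z^*(S)$. Otherwise, let $\eta$ be the time at which the last job of $S$ starts. Almost surely, each machine $i$ is then processing a job of $S$. Denote its mean by $\theta_i$ and its remaining processing time by $Y_i$, so that $L_i=\eta+Y_i$. The history $\mathcal H$ up to time $\eta$ determines $\eta$ and all $\theta_i$. Conditional on $\mathcal H$, the variable $Y_i$ is exponential with mean~$\theta_i$.

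For $\nu\ge0$, the function $t\mapsto(t-\nu)_+^2$ is superadditive. Thus every job set $K$ satisfies
$$
p(K)^2\ge2\nu p(K)-\nu^2+\sum_{j\in K}(p_j-\nu)_+^2 .
$$
We sum this over the machines of the optimal assignment, with $\nu=\gamma\eta$. The total load is $\sum_i(\eta+Y_i)$, and the $Y_i$ are at most the lengths of $m$ distinct jobs. Hence, in every realization,
$$
\sum_{i=1}^m(L_i^*)^2\ge\sum_{i=1}^m\Big(\gamma(2-\gamma)\eta^2+2\gamma\eta Y_i+(Y_i-\gamma\eta)_+^2\Big).
$$
Conditional on $\mathcal H$, the $i$-th term has expectation
$$
\gamma(2-\gamma)\eta^2+2\gamma\eta\theta_i+2\theta_i^2e^{-\gamma\eta/\theta_i}.
$$
By the tangent inequality $e^{-y}\ge e^{-z}(1+z-y)$ and \eqref{eq:z}, this is at least
$$
\frac{\eta^2+2\eta\theta_i+2\theta_i^2}{\rho_{\exp}}=\frac{\E[L_i^2\mid\mathcal H]}{\rho_{\exp}} .
$$
So $Z^{\rm WSEPT}(S)\le\rho_{\exp}Z^*(S)$, and Lemma~\ref{lem:prefix} applies.

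\smallskip\noindent
\emph{Lower bound.} Let $x=\gamma/z$ and $\beta=z/(1+z)$. By \eqref{eq:z},
\begin{equation}\label{eq:beta}
\gamma-\beta x(1-e^{-z})=1\qquad\text{and}\qquad1+2\beta x=\rho_{\exp}\gamma^2 .
\end{equation}
Take $m^3$ short jobs with mean $m^{-2}$ and $\lfloor\beta m\rfloor$ long jobs with mean $x$, all with $w_j=\mu_j$. Let $V$ be the total length and $M$ the maximum length of the short jobs. Then $\E[V]=m$, $\mathrm{Var}[V]=1/m$, and $\E[M^2]\le2/m$.

Suppose WSEPT runs the short jobs first. They cost at least $\E[V^2]/(2m)\ge m/2$, and no long job starts before time $V/m-M$. By \eqref{eq:beta}, the cost of WSEPT is at least
$$
\frac m2\big(1+2\beta x+2\beta x^2-o(1)\big)=\frac m2\big(\rho_{\exp}\gamma^2+2\beta x^2-o(1)\big).
$$

Now run the long jobs first. Let $T_i$ be the length of the long job on machine $i$, or $0$ if there is none, and let $\eta$ be the least final load. Then $L_i\le\max\{T_i,\gamma\}+\xi$, where $\xi=(\eta-\gamma)_++M$. We have $\sum_i(\eta-T_i)_+\le V$, and at least $(1-\beta)m$ of the $T_i$ are zero. Therefore,
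$$
(1-\beta)m\,(\eta-\gamma)_+\le\Big|V-\sum_{i=1}^m(\gamma-T_i)_+\Big| .
$$
The variable inside the absolute value has mean $O(1)$, by \eqref{eq:beta}, and variance $O(m)$. So $\E[\xi^2]=O(1/m)$. On a machine with a long job,
$$
\E\big[\max\{T_i,\gamma\}^2\big]=\gamma^2+2x^2(1+z)e^{-z}=\gamma^2+2x^2/\rho_{\exp}.
$$
By the Cauchy--Schwarz inequality, this policy costs at most $\frac m2(\gamma^2+2\beta x^2/\rho_{\exp}+o(1))$. The ratio of the two bounds tends to $\rho_{\exp}$ as $m\to\infty$.
\end{proof}

\subsection{A Fixed Number of Machines}

\begin{theorem}\label{thm:fixed}
For every $m\ge2$, there is a constant $c_m$ such that, for all $\Delta\ge0$,
$$
\frac{(1+\Delta)^{(m-1)/(2m)}}{\sqrt2\,(m^2+3)}\le\rho_m(\Delta)\le c_m(1+\Delta)^{(m-1)/(2m)} .
$$
\end{theorem}

Both bounds use a simple property of list schedules, which also appears in the work of Hwang \cite{Hwang}. For any $m-1$ jobs, some machine has none of them. Hence a job starts no later than the total length of its predecessors, with any $m-1$ of them left out.

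\begin{proof}
\emph{Lower bound.} Let $q=1/D$ and $h=\lfloor D^{(m-1)/m}\rfloor\ge\frac12D^{(m-1)/m}$. Take $m$ deterministic unit jobs and $h$ Bernoulli jobs, all with $w_j=\mu_j$. Each Bernoulli job has length $x=D/\sqrt h$ with probability $q$, and length $0$ otherwise. Its mean is $1/\sqrt h$. If WSEPT runs the unit jobs first, its cost is at least $\sqrt h$.

Now run the Bernoulli jobs first. Let $B$ be the number of positive outcomes, and let $R_0=x(B-m+1)_+$. Each Bernoulli job starts by time $R_0$, and each unit job completes by time $R_0+m$. Since $(B-m+1)_+\le\binom Bm$ and $h^mq^{m-1}\le1$,
$$
\E[R_0]\le\frac{x\,(hq)^m}{m!}\le\frac1{m!\sqrt h}.
$$
So the cost is at most $(\sqrt h+m)\E[R_0]+1+m^2\le m^2+3$. This proves the lower bound.

\smallskip\noindent
\emph{Upper bound.} Let $S$ be a prefix of the WSEPT order, and scale time so that $Z^*(S)=1$. Then $\E[W^*(S)]\le1$ and $\mu^2(S)\le1$. Let $x_1\ge x_2\ge\dots$ be the realized lengths in $S$, padded with zeros, and let $R=\sum_{i>m}x_i$. Every job of $S$ starts by time $x_m+R$, so
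\begin{equation}\label{eq:product}
Z^{\rm WSEPT}(S)\le\mu(S)\,\E[x_m+R]+1,\qquad\text{where }\mu(S)=\sum_{j\in S}\mu_j .
\end{equation}
We bound the two factors separately. Below, $O(\cdot)$ hides constants that depend only on~$m$.

Two of the $m+1$ longest jobs share a machine, so $W^*(S)\ge x_{m+1}^2$. Truncating all lengths at $x_m$ does not increase $W^*(S)$, and it leaves total length $U=mx_m+R$. By \eqref{eq:W},
$$
W^*(S)\ge\frac{U^2}{2m}-\frac{x_mU}2=\frac{UR}{2m}\ge\frac{R^2}{2m}.
$$
It follows that $\E[R]\le\sqrt{2m}$ and $\Pr[x_{m+1}>t]\le t^{-2}$.

Let $\Lambda(t)=\sum_{j\in S}\Pr[P_j>t]$ and $t_0=2^{(m+1)/2}$. We claim that
\begin{equation}\label{eq:tail}
\Lambda(t)\le\min\big\{Dt^{-2},\ 3(m+1)\,t^{-2/(m+1)}\big\}\qquad\text{for }t\ge t_0 .
\end{equation}
The first bound is Markov's inequality for $P_j^2$. For the second, put $\delta=t^{-2/(m+1)}\le\frac12$. Each job satisfies $\Pr[P_j>t]\le\mu_j/t\le1/t\le\delta$. If $\Lambda(t)>3(m+1)\delta$, we can greedily form $m+1$ disjoint groups of jobs, in each of which these probabilities sum to a number in $[2\delta,3\delta)$. Each group independently contains a job longer than $t$ with probability at least $1-e^{-2\delta}>\delta$. Then $\Pr[x_{m+1}>t]>\delta^{m+1}=t^{-2}$, a contradiction.

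By a union bound and independence, $\Pr[x_m>t]\le\Lambda(t)^m$. Since $2m/(m+1)>1$, inequality \eqref{eq:tail} yields
$$
\E[x_m]\le t_0+\int_{t_0}^\infty\Lambda(t)^m\,dt=O(1).
$$
Finally, $\sum_{j\in S}\min\{P_j,t_0\}\le mt_0+R$. With $t_1=D^{(m+1)/(2m)}$, inequality \eqref{eq:tail} gives
$$
\mu(S)\le mt_0+\E[R]+\int_0^{t_1}3(m+1)\,t^{-2/(m+1)}\,dt+\int_{t_1}^\infty Dt^{-2}\,dt=O\big(D^{(m-1)/(2m)}\big).
$$
Substituting these bounds into \eqref{eq:product} and applying Lemma~\ref{lem:prefix} completes the proof.
\end{proof}

\section{Discussion}

All upper bounds proved here compare WSEPT with $Z^*$, which lets the optimum see the realized processing times. Lemma~\ref{lem:bernoulli} explains why this loses nothing in Theorem~\ref{thm:main}. With many machines and Bernoulli jobs, a list policy can reproduce a deterministic schedule, while the term $\mu^2(N)$ is only a $1/D$ fraction of the expected sum of squared lengths. For $\Delta>1$, the deterministic instance behind the worst case is small, and its short jobs do not become infinitesimal. Their number $k$ is an integer of order $\Delta^{1/4}$, which is why $\rho$ has infinitely many pieces.

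Several questions remain. Theorem~\ref{thm:fixed} determines $\rho_m(\Delta)$ only up to a factor depending on $m$, and we do not know its exact value even for $m=2$. Theorems~\ref{thm:main} and~\ref{thm:exp} show that exponential jobs are not the worst ones with $\Delta=1$, so other natural classes of distributions may have their own constants. Finally, since Theorem~\ref{thm:main} is exact, any better guarantee in terms of $\Delta$ alone requires a policy other than WSEPT.

\end{document}
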